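\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Unipotent matrices and pseudo-Anosov dilatations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\maketitle

\begin{abstract}
Farb, Leininger, and Margalit proved that the least dilatation in the $k$th term of the Johnson filtration lies between two constants which do not depend on the genus and which go to infinity with $k$. We give a short, direct proof. The key step is to write down, for two simple closed curves of the same type meeting at most $2n$ times, a representation of the surface group by unipotent matrices of size $3n+1$ that kills one curve and not the other. It follows that every pseudo-Anosov element of the $k$th term has dilatation greater than $k/3$. The earlier explicit bound, due to Malestein and Putman, grows roughly like $k^{0.08}$.
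\end{abstract}

\section{Introduction}

Let $S=S_g$ be a closed oriented surface of genus $g\geq 2$, with fundamental group $\Gamma$ and mapping class group $\Mod(S)$. A pseudo-Anosov element $f\in\Mod(S)$ has a representative that stretches one measured foliation by a factor $\lambda(f)>1$, its \emph{dilatation}, and shrinks a transverse one by the same factor. For a subgroup $H<\Mod(S)$, put
\[ L(H)=\inf\{\log\lambda(f) : f\in H \mbox{ is pseudo-Anosov}\}. \]
By a theorem of Penner \cite{Pe}, the number $L(\Mod(S_g))$ is comparable to $1/g$.

\paragraph{The Johnson filtration.}
Index the lower central series by $\Gamma_0=\Gamma$ and $\Gamma_{k+1}=[\Gamma_k,\Gamma]$, and let
\[ \N_k(S)=\ker\big(\Mod(S)\to\Out(\Gamma/\Gamma_k)\big). \]
Thus $\N_1(S)$ is the Torelli group $\I(S)$. The main theorem of Farb--Leininger--Margalit \cite[Theorem 1.2]{FLM} provides constants $m(k)$ and $M(k)$, with $m(k)\to\infty$, such that $m(k)<L(\N_k(S_g))<M(k)$ in every genus. For $k=1$ their constants are $.197$ and $4.127$ \cite[Theorem 1.1]{FLM}. We prove the following statement, which contains both results.

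\begin{theorem}\label{theorem:main}
For all $k\geq 1$ and $g\geq 2$,
\[ \max\left\{.231,\ \log\frac{k}{3}\right\} < L(\N_k(S_g)) < 2^k\log 9. \]
In addition, $L(\I(S_g))<4.127$.
\end{theorem}

\paragraph{Killing a curve.}
By a \emph{curve} we mean an essential simple closed curve, or its isotopy class, and $i(c,d)$ denotes geometric intersection number. A surgery argument from \cite{FLM} finds, for each pseudo-Anosov $f$, a curve $c$ with $i(c,f(c))\leq 2\lambda(f)$. If $f\in\N_k(S)$, then $c$ and $f(c)$ are conjugate in $\Gamma/\Gamma_k$. The difficulty in Theorem~\ref{theorem:main} is to show that this forces many intersections.

We avoid the conjugacy problem by killing $c$. Then we only need to see that $f(c)$ survives, and this can be read off from one entry of a matrix. Let $U_r$ be the group of upper triangular $r\times r$ matrices over $\F_3$ with all diagonal entries equal to $1$.

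\begin{theorem}\label{theorem:matrices}
Let $c$ and $d$ be nonisotopic curves in $S$, both separating or both nonseparating. If $n\geq 1$ is an integer and $i(c,d)\leq 2n$, then there is a homomorphism $\rho:\Gamma\to U_{3n+1}$ with $\rho(c)=I$ and $\rho(d)\neq I$.
\end{theorem}

A curve determines an element of $\Gamma$ up to conjugation and inversion, so the conclusion makes sense. The proof works over any field; characteristic $3$ matters only for the constant $.231$.

We prove Theorem~\ref{theorem:matrices} in \S\ref{section:quotients} and deduce Theorem~\ref{theorem:main} in \S\ref{section:johnson}. The lower bounds use only textbook facts about curves, geodesics, and group rings. The upper bounds also use Thurston's construction and a standard commutator estimate, both stated in \S\ref{section:upper}.

\paragraph{Related results in the literature.}
The proof in \cite{FLM} that $m(k)\to\infty$ crushes handles to reduce pairs of curves to finitely many configurations, and then appeals to the theorem that $\bigcap_k\N_k(S)$ is trivial. It gives no rate. The closest work to ours is that of Malestein--Putman \cite{MP2}, who showed that
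\[ L(\N_k(S))>\frac{\log(28/25)}{\log 4}\,\log\left(\frac{k+3}{2}\right)-\log 2 \]
by removing intersections in a tower of double covers, found by a probabilistic argument. Theorem~\ref{theorem:matrices} replaces both arguments. It needs no finiteness statement, no covers, and no prior knowledge of the Johnson filtration, and it raises the coefficient of $\log k$ from about $.08$ to $1$. For $k\leq 2$ longer arguments give better constants than ours: Lanier--Margalit \cite{LM} obtain $\log\sqrt2$ for every proper normal subgroup, and \cite{FLM} obtains $\log 2$ for $\N_2(S)$.

Several ingredients are borrowed. The surgery argument (Lemma~\ref{lemma:surgery}), the multicurves of \S\ref{section:upper}, and the use of commutators of their multitwists come from \cite{FLM}; we include full proofs. Lemma~\ref{lemma:simple} appears, over $\F_2$, in the proof of \cite[Lemma 2.1]{MP1}; compare Hempel \cite{He}. The count of arcs in Lemma~\ref{lemma:arcs} is the familiar wave argument for Heegaard diagrams. The computation in \S\ref{section:matrices} is a block version of the classical unitriangular proof that free groups are residually nilpotent, whose idea goes back to Magnus \cite{Ma}; see also \cite[Theorem 1.2]{MP1}. Finally, Bogopolski--Kudryavtseva--Zieschang \cite{BKZ} proved the related qualitative fact that a simple closed curve is determined by its normal closure in $\Gamma$.

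\section{Unipotent quotients and geometric intersection numbers}
\label{section:quotients}

Throughout this section $c$ and $d$ are as in Theorem~\ref{theorem:matrices}, and $s=i(c,d)$. We put the curves in minimal position, so that they meet in $s$ points and form no bigon \cite[Proposition 1.7]{FM}. We write $E_{i,j}$ for the matrix units.

\subsection{Pinching a curve}

Choose an annulus $V=c\times[-1,1]$ about $c$ that meets $d$ in $s$ segments of the form $\{x\}\times[-1,1]$. Remove the interior of $V$ and collapse the two boundary circles to points $p_-$ and $p_+$. The result is a closed oriented surface $\hat S$ with one or two components. Let $X$ be obtained from $\hat S$ by identifying $p_-$ with $p_+$, and let $G=\pi_1(X)$, based at this point. If $\hat S$ is connected then $G\cong\pi_1(\hat S)*\Z$, and otherwise $G$ is the free product of the fundamental groups of the two components. In either case the fundamental group of each component of $\hat S$ is a free factor of $G$.

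Map $S$ to $X\vee S^1$ by using the quotient map outside $V$, and the projection to $[-1,1]/\{\pm1\}=S^1$ on $V$. This induces a homomorphism
\[ \eta:\Gamma\to G*\langle t\rangle \]
that kills $c$. If $s=0$, then $\eta(d)$ is conjugate into $G$. If $s>0$, then $\eta(d)$ is conjugate to
\begin{equation}\label{equation:word}
w=a_1t^{\epsilon_1}a_2t^{\epsilon_2}\cdots a_st^{\epsilon_s},\qquad \epsilon_j=\pm1,
\end{equation}
where $a_1,\dots,a_s$ are the successive arcs of $d$ outside $V$, regarded as loops in $X$.

Let $Z=I+E_{1,3}\in U_3$. Call an element $a\in G$ \emph{visible} if some homomorphism $G\to U_3$ sends $a$ to $Z^{\pm1}$. Since $Z$ is central, this depends only on the conjugacy class of $a^{\pm 1}$.

\begin{lemma}\label{lemma:simple}
A simple loop in $\hat S$ that does not bound a disk is visible.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the component containing the loop, and let $h$ be its genus. As $\pi_1(\Sigma)$ is a free factor of $G$, it is enough to define the homomorphism on $\pi_1(\Sigma)$. By the classification of surfaces there is a presentation
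\[ \pi_1(\Sigma)=\langle x_1,y_1,\dots,x_h,y_h \mid [x_1,y_1]\cdots[x_h,y_h]\rangle \]
in which the loop is, up to conjugation and inversion, either $x_1$ or $[x_1,y_1]\cdots[x_j,y_j]$ with $0<j<h$. In the first case send $x_1$ to $Z$. In the second, send $x_1$ and $y_h$ to $I+E_{1,2}$, and send $y_1$ and $x_h$ to $I+E_{2,3}$, so that $[x_1,y_1]\mapsto Z$ and $[x_h,y_h]\mapsto Z^{-1}$. In both cases send the remaining generators to $I$.
\end{proof}

\begin{lemma}\label{lemma:arcs}
If $s=0$, then $d$ is visible. If $s>0$, then every $a_j$ is visible.
\end{lemma}

\begin{proof}
Let $s=0$, and suppose that $d$ bounds a disk in $\hat S$. According as the disk contains none, one, or both of the points $p_\pm$, the curve $d$ is inessential in $S$, or is isotopic to $c$, or is separating while $c$ is not. Our hypotheses exclude all three, so Lemma~\ref{lemma:simple} applies.

Now let $s>0$, and view the $a_j$ as paths in $\hat S$. A continuous function $\hat S\to[0,1]$ with $p_-\mapsto0$ and $p_+\mapsto1$ descends to a map $X\to\R/\Z$. The induced homomorphism $G\to\Z$ takes the value $\pm1$ on each arc with one end at $p_-$ and one at $p_+$. Composing with $1\mapsto Z$, we see that these arcs are visible.

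Any other arc $a$ is a simple loop in $\hat S$, based at $p_+$, say. By Lemma~\ref{lemma:simple} we need only rule out that $a$ bounds a disk $D$. Such a disk must contain $p_-$ in its interior, for otherwise it would give a bigon between $c$ and $d$. There are exactly $s$ ends of arcs at each of $p_+$ and $p_-$, so there are as many loops at $p_-$ as at $p_+$. Hence some arc $a'$ is a loop at $p_-$. It is disjoint from $a$, so it lies in the interior of $D$ and bounds a disk there. This smaller disk misses $p_+$, and so it gives a bigon between $c$ and $d$, a contradiction.
\end{proof}

\subsection{The representation}
\label{section:matrices}

\begin{proof}[Proof of Theorem~\ref{theorem:matrices}]
Since $\eta$ kills $c$, it suffices to find a homomorphism $\psi:G*\langle t\rangle\to U_{3n+1}$ that does not kill $\eta(d)$. Note that $U_r$ embeds in $U_{r+1}$. So for $s=0$ we are done by Lemma~\ref{lemma:arcs}, and for $s>0$ we may replace $n$ by $\lceil s/2\rceil$ and assume that $n\leq s\leq 2n$.

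For $1\leq j\leq n$, Lemma~\ref{lemma:arcs} provides $\phi_j:G\to U_3$ with $\phi_j(a_j)=I\pm E_{1,3}$. Define
\[ \psi(a)=\phi_1(a)\oplus\cdots\oplus\phi_n(a)\oplus(1)\quad\mbox{for } a\in G, \]
and
\[ \psi(t)=I+K,\qquad\mbox{where } K=E_{3,4}+E_{6,7}+\cdots+E_{3n,3n+1}. \]
As $K^2=0$, we have $\psi(t^{\pm1})=I\pm K$.

Let these matrices act on row vectors, and group the standard basis $e_1,\dots,e_{3n+1}$ into $n$ blocks of size three followed by one block of size one. Elements of $\psi(G)$ preserve the span of each block, and $K$ carries it into the span of the next. Thus it takes $n$ factors of $K$ to get from $e_1$ to $e_{3n+1}$.

Split the word (\ref{equation:word}) as $w=uv^{-1}$, where
\[ u=a_1t^{\epsilon_1}\cdots a_nt^{\epsilon_n}
\quad\mbox{and}\quad
v=t^{-\epsilon_s}a_s^{-1}\cdots t^{-\epsilon_{n+1}}a_{n+1}^{-1}. \]
When we multiply out $e_1\psi(u)$, only the term that uses $K$ from all $n$ factors $I\pm K$ can contribute to the last coordinate. Since
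\[ e_{3j-2}\,\psi(a_j)K=(e_{3j-2}\pm e_{3j})K=\pm e_{3j+1}\qquad(1\leq j\leq n), \]
that coordinate is $\pm1$. On the other hand, $v$ contains $s-n\leq n$ letters $t^{\pm1}$. If $v$ is not empty it begins with one of them, and this letter fixes $e_1$ because $e_1K=0$. At most $n-1$ factors of $K$ remain, so the last coordinate of $e_1\psi(v)$ is $0$. Therefore $\psi(u)\neq\psi(v)$, that is, $\psi(w)\neq I$.
\end{proof}

\section{The Johnson filtration}
\label{section:johnson}

\subsection{Proof of the lower bounds}

We first reprove the estimate from \cite{FLM} that links dilatation to intersection number.

\begin{lemma}\label{lemma:surgery}
For every pseudo-Anosov $f\in\Mod(S)$ there is a curve $c$ with $i(c,f(c))\leq2\lambda(f)$.
\end{lemma}

\begin{proof}
The invariant foliations of $f$ define a holomorphic quadratic differential $q$, and the pseudo-Anosov representative of $f$ is $\lambda(f)$-Lipschitz in the singular flat metric $|q|^{1/2}|dz|$. Write $\ell$ for the infimal flat length of a homotopy class. Let $c$ be a curve for which $\ell(c)$ is least. Then $\ell(c)>0$ and $\ell(f(c))\leq\lambda(f)\ell(c)$. Put $s=i(c,f(c))$; we may assume that $s>2$.

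Flat geodesics need not be embedded, so we smooth the metric. Let $\sigma|dz|$ be the hyperbolic metric in the same conformal class, and for $\delta>0$ consider the smooth metric $(|q|^2+\delta\sigma^4)^{1/4}|dz|$. It is negatively curved, since convexity of $\log(e^x+e^y)$ gives
\[ \Delta\log(|q|^2+\delta\sigma^4)\geq\frac{\delta\sigma^4}{|q|^2+\delta\sigma^4}\,\Delta\log\sigma^4>0. \]
Its length function $\ell_\delta$ decreases to $\ell$ on each homotopy class as $\delta\to0$.

In negative curvature the geodesic representatives of $c$ and $f(c)$ are simple and in minimal position (see \cite{FHS}). The first cuts the second into $s$ arcs. Take the shortest of these, and close it up with the shorter of the two arcs of $c$ between its endpoints. The resulting loop is simple, and it is essential because there are no bigons. By the choice of $c$,
\[ \ell(c)\leq\frac{\ell_\delta(f(c))}{s}+\frac{\ell_\delta(c)}{2}. \]
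Letting $\delta\to0$ and dividing by $\ell(c)$ gives $1\leq\lambda(f)/s+1/2$.
\end{proof}

If $f\in\I(S)$ is pseudo-Anosov and $c$ is any curve, then $c$ and $f(c)$ are nonisotopic, and both or neither separate, so Theorem~\ref{theorem:matrices} applies to them. They are also homologous, so $i(c,f(c))$ is even.

\begin{proposition}\label{proposition:lower}
If $k\geq1$ and $f\in\N_k(S)$ is pseudo-Anosov, then $\lambda(f)\geq\lfloor k/3\rfloor+1$.
\end{proposition}

\begin{proof}
Let $n=\lfloor k/3\rfloor$; we may assume that $n\geq1$. The group $U_{3n+1}$ is nilpotent of class $3n\leq k$, so every homomorphism $\rho:\Gamma\to U_{3n+1}$ factors through $\Gamma/\Gamma_k$. As $f$ acts on this quotient by an inner automorphism, $\rho(c)=I$ implies $\rho(f(c))=I$. By Theorem~\ref{theorem:matrices}, every curve $c$ satisfies $i(c,f(c))>2n$, and hence $i(c,f(c))\geq2n+2$. Now apply Lemma~\ref{lemma:surgery}.
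\end{proof}

This proves that $L(\N_k(S_g))\to\infty$ uniformly in $g$. To get a positive bound for small $k$ as well, we run the same argument for $f^3$.

\begin{proposition}\label{proposition:torelli}
If $f\in\I(S)$ is pseudo-Anosov, then $\lambda(f)^3\geq2$.
\end{proposition}

\begin{proof}
Let $F$ be an automorphism of $\Gamma$ representing $f$, extended linearly to $\F_3[\Gamma]$, and let $J$ be the augmentation ideal. Then $F$ acts trivially on $J/J^2\cong H_1(S;\F_3)$, and therefore, being multiplicative, on every $J^r/J^{r+1}$. In characteristic $3$ we have $F^3-1=(F-1)^3$, so
\[ F^3(\gamma)-\gamma=(F-1)^3(\gamma-1)\in J^4\qquad\mbox{for all }\gamma\in\Gamma. \]
The linear extension of any $\rho:\Gamma\to U_4$ sends $J$ to strictly upper triangular matrices, and so kills $J^4$. Thus $\rho\circ F^3=\rho$. Theorem~\ref{theorem:matrices} with $n=1$ shows that $i(c,f^3(c))>2$, and hence $i(c,f^3(c))\geq4$, for every curve $c$. Lemma~\ref{lemma:surgery} gives $\lambda(f)^3=\lambda(f^3)\geq2$.
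\end{proof}

\subsection{Proof of the upper bounds}
\label{section:upper}

We quote two standard results.

\begin{itemize}
\item \emph{Thurston's construction} (\cite[\S6]{Th}, \cite[Theorem 14.1]{FM}). Let $A$ and $B$ be multicurves that together fill $S$. Let $N$ be the matrix of intersection numbers of their components, and let $\mu$ be the Perron--Frobenius eigenvalue of $NN^t$. Then there is a homomorphism from the group generated by the multitwists $T_A$ and $T_B$ to $\PSL_2(\R)$ with
\[ T_A\mapsto\begin{pmatrix}1&\sqrt\mu\\0&1\end{pmatrix},\qquad
T_B\mapsto\begin{pmatrix}1&0\\-\sqrt\mu&1\end{pmatrix}. \]
An element whose image has trace $\tau$ with $|\tau|>2$ is pseudo-Anosov, and its dilatation satisfies $\lambda+\lambda^{-1}=|\tau|$.

\item \emph{The commutator estimate} (\cite[Theorem 1.1]{An}). If two automorphisms of $\Gamma$ act trivially on $\Gamma/\Gamma_j$ and $\Gamma/\Gamma_k$ respectively, then their commutator acts trivially on $\Gamma/\Gamma_{j+k}$. Each element of $\N_k(S)$ is represented by an automorphism acting trivially on $\Gamma/\Gamma_k$, so $[\I(S),\N_k(S)]\subset\N_{k+1}(S)$.
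\end{itemize}

\begin{lemma}\label{lemma:multicurves}
For each $g\geq2$ there are multicurves $A$ and $B$ that fill $S_g$, consist of separating curves, and have $\mu=64$.
\end{lemma}

\begin{proof}
Let $r=\lceil g/2\rceil$. Lay a closed chain of disks $D_1,\dots,D_{2r}$ around the equator of a sphere, each overlapping the next in a lens, with no other overlaps. (When $r=1$ the two disks overlap at both ends.) The circles $\partial D_j$ cut the sphere into $2r$ lenses, $2r$ quadrilaterals, and two polar $2r$-gons. Mark a point in each lens and each quadrilateral and, if $g$ is even, in each polar region. There are $2g+2$ marked points, so the double cover branched over them is $S_g$.

Each $D_j$ contains three marked points. Its preimage is therefore a one-holed torus, bounded by a separating curve $c_j$. Let $A$ consist of the $c_j$ with $j$ odd, and $B$ of those with $j$ even. A marked region lifts to a disk with twice as many sides. An unmarked region lifts to two copies of itself, and occurs only when $2r\geq4$. So every component of $S_g-(A\cup B)$ is a disk with at least four sides, and $A$ and $B$ are in minimal position and fill.

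There are four crossings on each $\partial D_j$, hence eight on each $c_j$. So every row and column of $N$ sums to $8$, and $(1,\dots,1)$ is a positive eigenvector of $NN^t$ with eigenvalue $64$.
\end{proof}

With these multicurves, define
\[ f_1=T_AT_B,\qquad f_{k+1}=T_Af_kT_A^{-1}f_k^{-1}. \]
Twists about separating curves lie in $\I(S)$, so $f_k\in\N_k(S)$ by the commutator estimate. We find the traces by the recursion familiar from Shimizu's lemma \cite{Sh}. In particular, we do not need to know that $\langle T_A,T_B\rangle$ is free, or which of its elements are reducible.

\begin{proposition}\label{proposition:upper}
Each $f_k$ is pseudo-Anosov, with $\lambda(f_k)<9^{2^k}$. Moreover $\log\lambda(f_1)<4.127$.
\end{proposition}

\begin{proof}
The image of $f_1$ is $\left(\begin{smallmatrix}-63&8\\-8&1\end{smallmatrix}\right)$, so $f_1$ is pseudo-Anosov with $\lambda(f_1)=31+\sqrt{960}<e^{4.127}<81$. If $P=\left(\begin{smallmatrix}1&8\\0&1\end{smallmatrix}\right)$ and $W\in\SL_2(\R)$ has first column $(x,y)^t$, then
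\[ PWP^{-1}W^{-1}=\begin{pmatrix}1&8\\0&1\end{pmatrix}
\begin{pmatrix}1+8xy&-8x^2\\8y^2&1-8xy\end{pmatrix} \]
has lower left entry $8y^2$ and trace $2+(8y)^2$. By induction, the lower left entry $y_k$ of the image of $f_k$ satisfies $8|y_k|=8^{2^k}$. For $k\geq2$ the image of $f_k$ therefore has trace $2+8^{2^k}$, which lies strictly between $2$ and $9^{2^k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We have $\lfloor k/3\rfloor+1>k/3$ and $\frac13\log2>.231$, and $\N_k(S)\subset\I(S)$. So Propositions~\ref{proposition:lower} and~\ref{proposition:torelli} give the lower bound. Proposition~\ref{proposition:upper} gives the upper bounds.
\end{proof}

\begin{remark}
Our upper bound is exponential in $k$, as is the one in \cite{FLM}. Malestein--Putman \cite{MP2} observe that shorter commutator words make it quadratic. A gap remains between this and the logarithmic lower bound.
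\end{remark}

\begin{question}
Does $\inf_g L(\N_k(S_g))$ grow faster than every constant multiple of $\log k$?
\end{question}

\end{document}
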